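# A Short Proof of the Scaling Law for Opportunistic Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rayleigh fading network in which $n$ source–destination pairs communicate through $m$ half-duplex relays is considered. Cui, Haimovich, Somekh and Poor showed that a decentralized two-hop scheme attains a throughput of $\Theta(\log n)$ in this network, and that centralized scheduling cannot improve the order. Their achievability arguments use a limiting law for the interference, a Gaussian approximation, and a Janson-type inequality. Here, all three are replaced by one elementary bound on the probability that a given relay fails. The bound holds for all $m\le n$. It yields the original constant $1/(2\log 2)$ for centralized scheduling, and shows that the decentralized scheme already attains it. The converse and the feedback analysis are included, so the proof is self-contained. A separate short argument closes the factor-of-two gap between the original bounds for centralized scheduling.

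## I. Introduction

Fading allows a large wireless network to carry several transmissions at once, because some links are always unusually strong. In the random connection model of Gowaikar *et al.* [4], Rayleigh fading supports a throughput of order $\log n$ under centrally coordinated routing. Cui *et al.* [1] reached the same order with two hops and no coordination. In their scheme, each relay calls on its strongest source, and each destination calls on a relay that it can decode.

The main result of [1] has two parts. The scheme has maximum throughput $\Theta(\log n)$, net of feedback [1, Th. 4]. This order is optimal, since the number of relays that a centralized scheduler (a *genie*) can serve at once lies between $(1-\epsilon)\frac{\log n}{2\log 2}+2$ and $\frac{\log n}{\log 2}+2$ [1, Th. 2].

The difficulty lies in the first hop. Two relays may choose the same source, and the interference at a relay is not independent of its strongest gain. In [1], and in the conference version [2], the analysis is restricted to distinct choices, and the interference is approximated first by a chi-square variable and then by a Gaussian one. The genie's lower bound is proved separately, by summing over overlapping pairs of schedules and applying a Janson-type inequality taken from Etkin [5]. This paper shows that none of these steps is needed.

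### A. Main Contributions and Related Work

- A single estimate, Lemma 1, gives both first-hop achievability results. The idea is to compare the sources that the *other* relays have not chosen with those that they have. These two sets of gains are independent. If one unchosen source outweighs the noise and all the chosen sources together, then collision and outage are both excluded.
- Theorems 1–4 of [1] are proved in full, under the same numbers. The feedback is shown to be a vanishing fraction of the data. Two conventions that are implicit in [1] are made explicit in Remarks 2 and 3.
- The genie's threshold is shown to be $(1+o(1))\log_2 n$. This supplement is not used in the proof of the main result.

The closest earlier argument known to us is that of Ebrahimi and Khandani [7], which builds on [6]. It shows that, in a single-hop network, all of the $\Theta(\log n)$ links whose direct gains exceed a threshold can sustain a fixed rate. It tunes the threshold, controls the random number of active links, and applies a Cramér-type theorem to the interference. Such an argument can be adapted to the genie, but it analyzes a different scheduler from that of [1]. Lemma 1 treats the actual scheduler, and needs neither a threshold nor separate tail estimates for signal and interference. Extensions of [1] to other fading laws appear in [3].

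Several ingredients are not new. The second-hop formula is from [1] and rests on the distribution computed by Sharif and Hassibi [8]. The converse is the union bound of [1] and [7]. Both are short and are rederived here. Raising a bound to a fractional power before averaging is a standard device, familiar from Gallager's random coding bound. The supplement uses the division into groups from [1], [5], and a variant of the low-leakage selection rule of Shin *et al.* [9].

### B. Organization of the Paper

Section II describes the model. Section III bounds the throughput of each hop, and Section IV derives the scaling laws. Section V discusses constants, and Section VI concludes. The supplement is proved in the Appendix.

*Notation:* $\log$ is the natural logarithm, and $\log_2 n=\log n/\log 2$. Limits are taken as $n\to\infty$, with the signal-to-noise ratios fixed.

## II. System Model

The model is that of [1]. The power gains $\gamma_{i,r}$ from source $i$ to relay $r$, and $\xi_{r,j}$ from relay $r$ to destination $j$, are independent $\operatorname{Exp}(1)$ variables. They are redrawn in each block, which has duration $T$ and bandwidth $W$. The signal-to-noise ratios of the two hops are $\rho$ and $\rho_R$.

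Active nodes transmit at fixed power and at 1 bit/s/Hz. Interference is treated as noise, and a link succeeds when its signal-to-interference-plus-noise ratio (SINR) is at least one. Thus, if $\mathcal K$ is the set of active sources, relay $r$ decodes $i\in\mathcal K$ exactly when

$$\gamma_{i,r}\ \ge\ \frac1\rho+\sum_{t\in\mathcal K\setminus\{i\}}\gamma_{t,r}. \tag{1}$$

The same rule applies to the second hop, with $\xi$ and $\rho_R$. A decoded transmitter is strictly stronger than every other active one, so a receiver decodes at most one transmitter.

The opportunistic scheme alternates two phases.

- *Phase 1:* Each relay $r$ feeds back the index $i_r=\arg\max_i\gamma_{i,r}$. The sources so named transmit.
- *Phase 2:* All relays transmit. A destination that can decode some relay requests it by feeding back its index. Each requested relay sends a buffered packet to one of its requesters.

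Let $R_1$ and $R_2$ be the mean numbers of distinct packets delivered per block in the two phases. As in [1], the relays are assumed to hold packets for every destination, and the system throughput is $R=\frac12\min\{R_1,R_2\}$.

The genie sees all gains and may choose any $\mathcal K$. We write $G$ for the largest number of distinct sources that it can have decoded in one block. Clearly $G\le m$.

Only two properties of $\gamma\sim\operatorname{Exp}(1)$ are needed:

$$\Pr[\gamma\ge y]=e^{-y}\quad(y\ge0),\qquad \mathbb E\,e^{\theta\gamma}=\frac1{1-\theta}\quad(\theta<1). \tag{2}$$

For instance, condition on the right side of (1) and use (2) with $\theta=-1$. This shows that a fixed link, in a fixed set of $k$ active transmitters, succeeds with probability

$$p_k(\rho)=e^{-1/\rho}\,2^{1-k}. \tag{3}$$

## III. Throughput: Finite $n$ and $m$

### A. Phase 1: From the Sources to the Relays

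Call relay $r$ *served* if no other relay chooses $i_r$ and relay $r$ decodes $i_r$. Served relays receive distinct packets.

**Lemma 1.** *For $1\le m\le n$, the probability that a given relay is not served is at most*

$$\delta=\frac{2^{m-1}\,e^{1/(2\rho)}}{\sqrt{n-m+1}}. \tag{4}$$

*Proof.* Fix $r$ and condition on the gains at all other relays. This fixes the set $\mathcal J=\{i_s:s\ne r\}$, which has at most $m-1$ elements, and leaves $\gamma_{1,r},\dots,\gamma_{n,r}$ independent and $\operatorname{Exp}(1)$. Put

$$Y=\frac1\rho+\sum_{t\in\mathcal J}\gamma_{t,r}.$$

Suppose that some source $i\notin\mathcal J$ has $\gamma_{i,r}\ge Y$. Then $\gamma_{i_r,r}\ge Y>\gamma_{t,r}$ for all $t\in\mathcal J$, so $i_r\notin\mathcal J$. The active set is $\mathcal J\cup\{i_r\}$, so $\gamma_{i_r,r}\ge Y$ is precisely (1). Hence relay $r$ is served.

At least $N=n-m+1$ sources lie outside $\mathcal J$, and their gains are independent of $Y$. Since $e^x\ge\max\{1,x\}\ge\sqrt x$ for $x>0$,

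$$\Pr[\,r\text{ is not served}\mid Y\,]\le(1-e^{-Y})^N\le e^{-Ne^{-Y}}\le\frac{e^{Y/2}}{\sqrt N}.$$

By (2), $\mathbb E\,e^{Y/2}=e^{1/(2\rho)}2^{|\mathcal J|}\le e^{1/(2\rho)}2^{m-1}$. Averaging gives (4). ∎

Summing over the relays gives the following.

**Corollary 1.** *For $1\le m\le n$, we have $m(1-\delta)\le R_1\le m$, and all $m$ relays are served with probability at least $1-m\delta$.*

### B. Phase 2: From the Relays to the Destinations

**Lemma 2.** *Let $p=p_m(\rho_R)$. The mean number of requests per block is $nmp$, and $R_2=m\bigl(1-(1-p)^n\bigr)$. In particular,*

$$m(1-e^{-np})\le R_2\le m\min\{1,np\}. \tag{5}$$

*Proof.* By (3), each destination requests a given relay with probability $p$, independently of the other destinations. A relay delivers a packet exactly when it receives a request. The bounds follow from $1-np\le(1-p)^n\le e^{-np}$. ∎

### C. The Two Hops Together

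For fixed $m$, we have $\delta\to0$ and $np\to\infty$. Hence $R_1\to m$ and $R_2\to m$, which proves the first theorem.

**Theorem 1.** *For fixed $m$, the system throughput tends to $m/2$ bits/s/Hz.*

## IV. How Many Relays Can Be Served?

### A. Phase 1 and the Genie

The converse comes from counting schedules.

**Lemma 3.** *For every integer $k\ge1$,*

$$\Pr[G\ge k]\le\binom mk\bigl(n\,e^{-1/\rho}\,2^{1-k}\bigr)^k. \tag{6}$$

*Proof.* If $G\ge k$, then some $k$ sources are decoded, by $k$ different relays. They remain decodable when all other sources are silenced. There are at most $\binom mk n^k$ ways to choose $k$ relays and assign distinct sources to them. For a fixed choice, the $k$ success events involve gains at different relays. They are therefore independent, and each has probability $p_k(\rho)$. The union bound gives (6). ∎

**Theorem 2.** *Fix $\epsilon\in(0,1)$.*

*(a) If $m\ge\frac{\log n}{\log2}+1$, then $\Pr[G=m]\to0$. If $m\ge\frac{\log n}{\log2}+2$, this probability is at most $1/(4n)$.*

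*(b) If $m\le(1-\epsilon)\frac{\log n}{2\log2}+3$, then $\Pr[G=m]\to1$. Indeed, the decentralized scheme serves all $m$ relays with probability tending to one.*

*(c) For all $n$ and $m$, we have $\mathbb E\,G\le\log_2(nm)+3$.*

*Proof.* (a) Take $k=m$ in (6). The right side is at most $e^{-m/\rho}$ under the first hypothesis, and at most $2^{-m}\le1/(4n)$ under the second.

(b) Here $2^{m-1}\le4n^{(1-\epsilon)/2}$, so $m\delta=O(n^{-\epsilon/2}\log n)\to0$. Apply Corollary 1, and note that the genie may use the decentralized schedule.

(c) For $k\ge\log_2(nm)+2$, the right side of (6) is at most $(nm2^{1-k})^k\le2^{-k}$. In $\mathbb E\,G=\sum_{k\ge1}\Pr[G\ge k]$, these terms contribute at most $1$, and the earlier terms at most $\log_2(nm)+2$. ∎

*Remark 1.* The additive constants in (a) and (b) cover the two values in [1, Th. 2], whichever way they are rounded to integers.

*Remark 2.* In [1], a throughput of $m$ is tested with $m$ relays, and (a) and (b) follow that convention. Part (c) extends the $O(\log n)$ converse to polynomially many relays. Some restriction on $m$ is necessary: for fixed $n$ and $m\to\infty$, all sources can transmit at once and each will be decoded somewhere, because $p_n(\rho)>0$.

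### B. Phase 2

**Theorem 3.** *Let $m_\pm=\frac{\log n\pm\log\log n-1/\rho_R}{\log2}+1$. If $|m-m_-|\le1$, then $R_2=(1-o(1))m=\Theta(\log n)$. If $|m-m_+|\le1$, then $R_2=o(m)$. Moreover, for every $m$,*

$$R_2\le\log_2n+2. \tag{7}$$

*Proof.* In the first case $np\ge\frac12\log n$, and in the second $np\le2/\log n$. Both claims follow from (5). For (7), write $m=\log_2n+1+x$. If $x\le0$, use $R_2\le m$. If $x>0$, then $np\le2^{-x}$, so $R_2\le(\log_2n+1+x)2^{-x}\le\log_2n+2$. ∎

### C. Feedback and the Scaling Law

A first-hop feedback message has $\lceil\log_2n\rceil$ bits, and a request has $\lceil\log_2m\rceil$ bits. The *useful* throughput is obtained by subtracting from each $R_i$ the mean number of feedback bits in that hop, divided by $TW$. As in the analysis of [1], the number of participating relays is set separately for each hop when feedback is counted (see Remark 3).

**Theorem 4.**

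*(a) The opportunistic scheme has $\max_m R=\Theta(\log n)$.*

*(b) If $TW=\Omega(\log n\log\log n)$, its maximum useful throughput is also $\Theta(\log n)$.*

*(c) With polynomially many relays, every centralized scheduler has throughput $O(\log n)$.*

*Proof.* The upper bounds in (a) and (b) follow from (7). Part (c) follows from Theorem 2(c), since the system throughput is at most $\frac12\mathbb E\,G$.

For the lower bounds, let $\ell=\lfloor\frac13\log_2n\rfloor$. With $m=\ell$ relays, $\delta=O(n^{-1/6})$ and $np=\Omega(n^{2/3})$. Corollary 1 and (5) give $R=(\frac12-o(1))\ell$, which proves (a).

For (b), take $m=3\ell$ relays. They form three teams of size $\ell$, which take turns in Phase 1, so that all relays carry the same average load. As before, $R_1=(1-o(1))\ell$, and Phase 1 uses $\ell\lceil\log_2n\rceil$ feedback bits.

All relays take part in Phase 2. Since $n/8<2^m\le n$, we have $2e^{-1/\rho_R}\le np\le16$. By Lemma 2, $R_2=\Theta(\log n)$, and the mean number of requests is at most $16m$.

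Each hop therefore uses $O(\log^2n)$ feedback bits on average. Dividing by $TW$ gives $O(\log n/\log\log n)$, which is $o(R_1)$ and $o(R_2)$. ∎

*Remark 3.* The derivation of [1, Th. 4] evaluates Phase 1 at $m=\log n$, and Phase 2 and its feedback at $m=m_-\approx1.44\log n$. The teams above make this use of two values explicit.

Some such provision is necessary. Suppose that all $m$ relays take part in both hops, that $TW=\Theta(\log n\log\log n)$, and that the feedback is $O(TW\log n)$. Since there are $nmp$ requests on average, $m\ge1.4\log n$ for large $n$. If $R_2=\Omega(\log n)$, then (5) also forces $m\le2\log n$. Three events then hold with probability tending to one:

- the $m$ choices are distinct, since $m^2/n\to0$;
- all gains at relay $r$ are below $1.1\log n$, by the union bound;
- the variable $Y$ of Lemma 1 exceeds $1.2\log n$, by the law of large numbers.

On these events relay $r$ decodes nothing, so $R_1=o(\log n)$.

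## V. Other Considerations: Sharper Constants

The proof of the main result is now complete. This section records some refinements.

### A. The Decentralized Scheme

The exponent $\frac12$ in Lemma 1 may be replaced by any $\theta\in(0,1)$, since $e^x\ge x^\theta$. The same proof then gives the failure bound

$$(1-\theta)^{1-m}\left(\frac{e^{1/\rho}}{n-m+1}\right)^{\theta}.$$

Given $c<1$, choose $\theta$ so small that $-c\log(1-\theta)<\theta$. For $m\le c\log n$, the bound decays as a power of $n$. Hence the decentralized scheme serves all of $m\le c\log n$ relays with probability tending to one. The estimate obtained in [1] was $R_1\approx\frac12\log n$.

This also recovers the error probability $e^{-n^\epsilon}$ that appears in the proof of [1, Th. 2]. Let the genie form $\lceil n^\epsilon\rceil$ disjoint batches of $n'=\lfloor n/\lceil n^\epsilon\rceil\rfloor$ sources, and try the decentralized rule on each batch. Under the hypothesis of Theorem 2(b), $m\le0.73\log n'$ for large $n$, so each trial fails with probability at most $1/e$. The trials are independent, and thus $\Pr[G<m]\le e^{-n^\epsilon}$ for large $n$.

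### B. The Genie

The genie can do better by choosing sources that cause little interference. In fact, the constant in Theorem 2(a) is exact.

**Theorem 5.** *Fix $\epsilon\in(0,1)$ and let $m=\lfloor(1-\epsilon)\log_2n\rfloor$. Then $\Pr[G=m]\to1$.*

*Outline of proof.* Each relay is given a source whose direct gain exceeds, by a margin, its total gain to the other relays. The interference that a link causes and the interference that it receives then have the same distribution, and the margin absorbs their difference. The complete proof is in the Appendix.

## VI. Conclusion

The $\Theta(\log n)$ law for opportunistic relaying follows from three short computations with exponential variables. The only one that is new, Lemma 1, conditions on the choices of the other relays and takes one exponential moment. It gives both the decentralized and the centralized achievability results of [1], with no approximation of the interference and no correlation inequality.

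## Appendix: Proof of Theorem 5

Give each relay its own group of $\lfloor n/m\rfloor$ sources. Put $\lambda=\epsilon/2$ and $u=\lambda m$. For a source $i$ in the group of relay $r$, call the gains $\gamma_{i,s}$, $s\ne r$, its *cross gains*. Call $i$ *eligible* if

$$\gamma_{i,r}\ge\frac1\rho+u+\sum_{s\ne r}\gamma_{i,s}. \tag{8}$$

By (2), sources are eligible independently, each with probability $q=e^{-u}p_m(\rho)$. Since $2^m\le n^{1-\epsilon}$ and $e^u\le n^{3\epsilon/4}$, we have $\lfloor n/m\rfloor q=\Omega(n^{\epsilon/4}/\log n)$. The probability that some group has no eligible source is thus at most $me^{-\lfloor n/m\rfloor q}\to0$.

Condition on the set of eligible sources, assumed to meet every group, and activate the first eligible source $j_r$ of each group $r$. Gains of different sources remain independent, because eligibility depends only on a source's own gains.

Given cross gains $x_s$, the probability of (8) is proportional to $e^{-\sum_sx_s}$. The cross gains of an eligible source therefore have joint density proportional to $e^{-2\sum_sx_s}$. That is, they are independent exponential variables of mean $\frac12$.

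Let

$$I_r=\sum_{s\ne r}\gamma_{j_s,r},\qquad L_r=\sum_{s\ne r}\gamma_{j_r,s}.$$

By (8), relay $r$ decodes $j_r$ whenever $I_r-L_r\le u$. The $2(m-1)$ summands are distinct cross gains, so they are independent. Markov's inequality and (2) give

$$\Pr[I_r-L_r>u]\le e^{-\lambda u}\left(1-\frac{\lambda^2}4\right)^{-(m-1)}\le e^{-\lambda^2m/2},$$

where the last step uses $1-x\ge e^{-2x}$ for $0\le x\le\frac12$. Since $me^{-\lambda^2m/2}\to0$, all $m$ relays decode their sources with probability tending to one. ∎
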